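# Saturation of the synchronizing instability in globally coupled phase oscillators: an amplitude equation beyond the singular expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without noise, the amplitude expansion for the onset of synchronization has coefficients that diverge with the inverse growth rate $1/\gamma$. We prove an amplitude equation, with explicit coefficients and error bounds, that remains valid as the unstable mode saturates. It applies to smooth couplings whose second harmonic is zero or small and whose other harmonics satisfy a linear stability condition. When the second harmonic vanishes, the mode saturates at amplitude $\gamma^{1/2}$, and not at $\gamma^\beta$ with $3/4\le\beta\le1$ as the singularities suggest. This decides a discrepancy between the theories of Crawford–Davies and Daido in favor of Daido's exponent. The Landau constant nevertheless differs in general from the cubic coefficient of the expansion. For a weak second harmonic we obtain the crossover from $\beta=1/2$ to $\beta=1$.

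keywords: synchronization, amplitude equation, continuous spectrum

## 1 Introduction

An infinite noiseless population of phase oscillators, with frequency density $g$ and coupling $f(\phi)=\sum f_ne^{in\phi}$, obeys

$$\partial_t\rho+\partial_\theta[(\omega+V)\rho]=0,\qquad V=K\iint f(\theta'-\theta)\,\rho(\theta',\omega',t)\,g(\omega')\,d\theta'd\omega' .\tag{1}$$

As $K$ passes a threshold $K_c$, a Fourier mode $l$ of the uniform state $\rho_0=1/2\pi$ acquires a small growth rate $\gamma$ [1, 2]. The problem is to find the amplitude $\gamma^\beta$ at which nonlinearity checks this growth.

Daido's self-consistent theory of steady states gives $\beta=1$ for typical couplings and $\beta=1/2$ for symmetric couplings with only odd harmonics [3, 4]. Crawford [5] and Crawford and Davies [6] instead expanded the flow on the unstable manifold as $\dot\alpha=\alpha\sum p_j|\alpha|^{2j}$. The main result of [6] is that $p_j=O(\gamma^{1-2j})$, which improves to $O(\gamma^{2-2j})$ when $f_{2l}=0$. From these singularities they inferred $\beta=1$ when $f_{2l}\ne0$, and $3/4\le\beta\le1$ when $f_{2l}=0\ne f_{3l}$. The second prediction contradicts Daido's, and they left the conflict unexplained.

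For sinusoidal coupling the bifurcation has since been established by Chiba [7] and Dietert [8]; see also [9], and [10] for a perturbative treatment. For two harmonics, Chiba and Nishikawa [11] and Chiba [12] obtained an equation with a term $|\alpha|\alpha$, assuming that a center manifold exists. Steady states for two harmonics are studied in [13], and recent rigorous work on such couplings concerns the model with noise [14]. To our knowledge, no amplitude equation has been justified for (1) when the expansion is singular.

A simple example shows why the singularities need not determine $\beta$. The Taylor coefficients of
$$\dot A=\gamma A-A^3-\frac{A^5}{\gamma^2+A^2}$$
are $p_j=\pm\gamma^{2-2j}$. The series converges only for $A<\gamma$, and the solution goes on to saturate near $(\gamma/2)^{1/2}$. The singular terms change the constant and leave the exponent at $1/2$.

We show that (1) behaves in this way. Theorem 3.1 justifies the equation

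$$\dot\alpha_0=\lambda(|\alpha_0|)\,\alpha_0,\qquad \lambda(A)=\gamma+q_1A+q_2A^2,\tag{2}$$

from $t=-\infty$ until the growth rate has dropped to any prescribed fraction of $\gamma$. The proof follows the oscillators as they are captured by the growing mode, without expanding in $A/\gamma$. It uses the Fourier variables and energy identity of Dietert [8], and the Poisson kernels and Möbius flows of [15, 16].

Sections 2 and 3 formulate the result, sections 4–6 prove it, and section 7 evaluates it for particular couplings.

## 2 Linear analysis

Assume that $\hat g(\sigma)=\int g\,e^{i\omega\sigma}d\omega$ is $O(\langle\sigma\rangle^{-5})$, where $\langle\sigma\rangle=1+|\sigma|$. Densities on the unstable manifold have period $2\pi/l$. For them the substitution $(\theta,t)\to(l\theta,lt)$ replaces $f_n$ by $f_{nl}$, and $Kf_0$ can be absorbed in $\omega$. We therefore take $l=1$ and $f_0=0$. Put
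$$z_n=\int e^{in\theta}\rho\,d\theta,\qquad Z_n=\int gz_n\,d\omega,\qquad \kappa_n=iKf_n,\qquad a_n=\kappa_nZ_n .$$
Then $a_{-n}=-\bar a_n$, $V=2\sum_{n\ge1}{\rm Im}(a_ne^{-in\theta})$, and

$$\dot z_n=n\Big(i\omega z_n+\sum_ka_kz_{n-k}\Big).\tag{3}$$

Couplings are measured in the norm $\sum_{n\ge1} n^8|\kappa_n|$, assumed finite. For other sequences indexed by $n\ge1$, $|\cdot|$ is the $\ell^2$ norm and $|a|_*=\sum n^6|a_n|$. The unit vectors are $\mathbf 1_n$, and $\mathsf N={\rm diag}(n)$.

The functions $Y_n(t,\sigma)=\int gz_ne^{i\omega\sigma}d\omega$, for $n\ge1$ and $\sigma\ge0$, satisfy $Y_n(t,0)=Z_n$ and

$$\mathcal LY\equiv\mathsf N^{-1}\partial_tY-\partial_\sigma Y-T_aY=a\hat g+S^{\rm ex},\qquad S^{\rm ex}_n=\sum_{m\ge1}a_{n+m}\int g\bar z_me^{i\omega\sigma}d\omega .\tag{4}$$

The matrix $(T_a)_{nm}=a_{n-m}$ is skew-adjoint. The term $S^{\rm ex}$ is absent for sinusoidal coupling.

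Linearization gives

$$Y^{\rm lin}_n=\int_0^\infty a_n(t-u/n)\,\hat g(\sigma+u)\,du .\tag{5}$$

Let $L(s)=\int_0^\infty\hat g(\sigma)e^{-s\sigma}d\sigma$ and $\Lambda_n=1-\kappa_nL$. If $h$ is bounded and holomorphic for ${\rm Re}\,s>0$, then $h(\partial_t)$ denotes the causal operator with Laplace symbol $h$. Its norm on $L^2(-\infty,t)$ is at most $\sup|h|$. In this notation

$$\Lambda_n(\partial_t/n)Z_n=F_n,\qquad F_n\equiv Z_n-Y_n^{\rm lin}(t,0).\tag{6}$$

We work near a critical coupling $\kappa^c$ at which a single mode is marginal.

**(H1)** At $\kappa^c$, the only zero of $\Lambda_1$ in ${\rm Re}\,s\ge0$ is simple and imaginary, and $\Lambda_n$ has no zero there for $n\ge2$.

Consider $\kappa$ near $\kappa^c$ for which $\Lambda_1$ has a zero $\gamma+i\Omega$ with $\gamma>0$. We always use the rotating frame in which $\Omega=0$, also at $\kappa^c$. By (H1) and continuity, uniformly in ${\rm Re}\,s\ge0$,

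$$|\Lambda_1(s)|\ge c\,\frac{|s-\gamma|}{1+|s-\gamma|},\qquad|\Lambda_n(s)|\ge c\quad(n\ge2).\tag{7}$$

**Proposition 2.1.** *Equation (1) has a solution for all $t$ such that, as $t\to-\infty$, $|a-e^{\gamma t}\mathbf 1_1|_*=O(e^{2\gamma t})$ and $\rho-\rho_0$ equals the linear eigenmode up to $O(e^{2\gamma t})$, uniformly in $\theta$ and $\omega$.*

*Proof.* Here $\gamma$ is fixed. Given $a$, transport $\rho_0$ along the characteristics $\Theta=\theta+\omega t+\int_{-\infty}^tV(\Theta,s)\,ds$. Taylor's formula gives $|F_n|\le Cn^2(\int_{-\infty}^t|a|_*)^2$, with the corresponding Lipschitz bound, and likewise a quadratic remainder for $\rho$. Equation (6) becomes
$$\Lambda_n(\partial_t/n)(a_n-\delta_{n1}e^{\gamma t})=\kappa_nF_n .$$
These symbols have no zeros in ${\rm Re}\,s\ge2\gamma$. By the Paley–Wiener theorem [17, Ch. 2, Thm. 4.1], the operators are therefore invertible on $e^{2\gamma t}L^\infty$. For large $n$ a Neumann series bounds the inverses uniformly. The contraction principle gives a solution for sufficiently negative $t$, which continues for all time because $f$ is Lipschitz. $\Box$

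The time translates and rotations of this orbit form the unstable manifold studied in [6]. Up to conjugation and a constant factor, the mode amplitude used there is
$$\alpha_{\rm CD}=-\frac1{L'(\gamma)}\int_0^\infty e^{-\gamma\sigma}Y_1\,d\sigma .$$

## 3 Amplitude equation on the unstable manifold

### 3.1 Response of the entrained oscillators

In a steady field $a=\alpha\mathbf 1_1$, with $\alpha=Ae^{i\psi}$, equation (3) has the solution $z_n=w_*^n$, where

$$w_*=e^{i\psi}\frac{i\omega+\sqrt{4A^2-\omega^2}}{2A},\qquad w_*^m=e^{im\psi}\int_0^\infty A\,j_m(A\sigma)\,e^{i\omega\sigma}d\sigma .\tag{8}$$

Here $j_m(u)=mJ_m(2u)/u$. Oscillators with $|\omega|<2A$ are locked. For the others the root is chosen so that $|w_*|\le1$. The Bessel function identities that we use can be found in [18].

Write $T_\alpha$ for $T_a$ in this field, and $T$ when $\alpha=1$. Then $(e^{uT})_{pn}=J_{p-n}(2u)-(-1)^nJ_{p+n}(2u)$, and

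$$|j_m|+|j_m'|\le Cm^2\langle u\rangle^{-3/2},\qquad|\mathsf N^{-1}e^{uT}\mathbf 1_n|\le Cn^2\langle u\rangle^{-1}.\tag{9}$$

The first bound follows from $|J_m(x)|\le Cmx^{-1/2}$ and $j_m'=j_{m-1}-j_{m+1}$. For the second, note that $(e^{uT})_{pn}$ is an alternating sum of $n$ terms $qJ_q(2u)/u$ with $|q-p|<n$, and that $\sum_qJ_q^2=1$.

If we insert (8) in $S^{\rm ex}$ and replace $g$ by $g(0)$, harmonics $(c_k)_{k\ge2}$ produce the source

$$S[c]_n=2\pi g(0)\sum_{m\ge1}c_{n+m}e^{-im\psi}A\,j_m(A\sigma).\tag{10}$$

For constant $\alpha$ and $c\propto e^{st}$, the response at $\sigma=0$ is $g(0)\sum_ke^{i(n-k)\psi}\chi_{nk}(s/A)c_k$, where

$$\chi(s)\mathbf 1_k=2\pi\sum_{\substack{n+m=k\\ n,m\ge1}}\int_0^\infty j_m(u)\,e^{u(T-s\mathsf N^{-1})}\mathbf 1_n\,du .\tag{11}$$

The feedback among the higher harmonics is thus governed by the matrix

$$M_{nk}(s)=\Lambda_n(0)\delta_{nk}-g(0)\chi_{nk}(s)\kappa_k,\qquad n,k\ge2 .\tag{12}$$

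Our second hypothesis is that this feedback is stable.

**(H2)** At $\kappa^c$, $M(s)$ is invertible on $\ell^2$ for all ${\rm Re}\,s\ge0$.

**Proposition 3.1.** *For ${\rm Re}\,s\ge0$ we have $|\chi(s)\mathbf 1_k|\le\min\{2\pi(k-1),\,Ck^4/|s|\}$. Condition (H2) holds if*

$$2\pi g(0)\sum_{k\ge2}(k-1)\,|\kappa_k/\Lambda_k(0)|<1 .\tag{13}$$

*Proof.* The semigroup in (11) is contractive, and by (8) the Fourier transform of $j_m$ has modulus at most 1. By unitary dilation of the semigroup, each integral has norm at most 1. For the second bound, write $(s/n)\mathbf 1_n=T\mathbf 1_n-(T-s\mathsf N^{-1})\mathbf 1_n$, integrate by parts and use (9).

If $Mx=0$, then $|\Lambda_n(0)x_n|\le2\pi g(0)\sum(k-1)|\kappa_kx_k|$. Multiply by $(n-1)|\kappa_n/\Lambda_n(0)|$ and sum. Under (13) this forces $x=0$. Since $\chi\kappa$ is compact, $M$ is invertible. $\Box$

The decay of $\chi$ and (H2) make $M(s)^{-1}$ uniformly bounded near $\kappa^c$. The coefficients in (2) are

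$$q_1=\mu_2,\qquad q_2=\frac{L''(0)}{2L'(0)}(1-\mu_3),\qquad\mu_k=g(0)\sum_{n\ge2}\chi_{1n}(0)\,\kappa_n\,[M(0)^{-1}]_{nk}.\tag{14}$$

Since $M\mathbf 1_2=\mathbf 1_2+O(\kappa_2)$, we have $q_1=O(\kappa_2)$.

### 3.2 The main result

Let $\alpha_0$ be the solution of (2) with $e^{-\gamma t}\alpha_0\to1$ as $t\to-\infty$, and set
$$A_0=|\alpha_0|,\qquad\epsilon=|\kappa_2|+\gamma^{1/2},\qquad\ell=\log(1/\epsilon).$$
The natural amplitude scale of (2) is $\gamma/\epsilon$. For $0<\delta<1$, let $t_\delta$ be the first time at which ${\rm Re}\,\lambda(A_0)=\delta\gamma$ or $A_0=\gamma/(\delta\epsilon)$.

**Theorem 3.1.** *Let $\kappa^c$ satisfy (H1), (H2) and $\kappa^c_2=0$, and fix $\delta$. There are a constant $C$ and a neighborhood of $\kappa^c$ such that, for every $\kappa$ in it with $\gamma>0$, the solution of Proposition 2.1 satisfies*

$$\Big|\frac{\alpha_{\rm CD}}{\alpha_0}-1\Big|\le C\epsilon^{1/2}\ell^2,\qquad|a_1-\alpha_0|+\sum_{n\ge2}|a_n|\le C\epsilon^{1/2}\ell^2\,\frac\gamma\epsilon\qquad\text{for all }t\le t_\delta .\tag{15}$$

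No relation between $\kappa_2$ and $\gamma$ is required, and no symmetry of $f$ or $g$.

## 4 Preliminary estimates

From now on constants depend only on $g$, $\kappa^c$ and $\delta$. We write $\|u\|_t$ for the norm in $L^2(-\infty,t)$, and $x\asymp y$ when $x/y$ lies between two positive constants.

### 4.1 Transport

Let $\mathcal PS$ be the solution of $\mathcal LQ=S$ that vanishes at $t=-\infty$, and put
$$[Q]_t=\sup_{s\le t}\|\mathsf N^{-1/2}Q(s,\cdot)\|_{L^2_\sigma}+\sup_\sigma\|Q(\cdot,\sigma)\|_t .$$

**Proposition 4.1.** *The following hold on $\sigma\ge0$ and on the whole line.*

*(a) Signals travel toward smaller $\sigma$ with speed at least 1, and*

$$[\mathcal PS]_t\le C\min\big\{\|S\|_{L^1_\sigma L^2_t},\ \|\mathsf N^{1/2}S\|_{L^1_tL^2_\sigma}\big\}.\tag{16}$$

*(b) Let $S=\int\check S(t,\omega)e^{i\omega\sigma}d\omega$ be supported in a time interval $I$ that is divided into $2^k$ equal parts. Suppose that for each $\omega$ the function $\check S(\cdot,\omega)$ vanishes on all but a bounded number of the parts. Then*

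$$[\mathcal PS]_t\le C(k+1)\,(2^{-k}|I|)^{1/2}\,\|\mathsf N^{1/2}\check S\|_{L^2_{t,\omega}} .\tag{17}$$

*Proof.* See Appendix A. $\Box$

### 4.2 The bootstrap assumption

It is convenient to use the amplitude

$$\alpha=Ae^{i\psi}=-\frac1{L'(\gamma)}\int_0^\infty e^{-\gamma\sigma}Y_1^{\rm lin}d\sigma,\qquad\text{for which}\qquad\dot\alpha=\gamma\alpha-\frac{F_1}{L'(\gamma)} .\tag{18}$$

From here on $w_*$, $T_\alpha$ and $S[c]$ are evaluated at $\alpha(t)$. By (6),
$$a_1-\alpha=h(\partial_t)F_1,\qquad h(s)=\frac1{L(\gamma)-L(s)}+\frac1{L'(\gamma)(s-\gamma)},$$
and $h$ is uniformly bounded by (7).

The expected values $Z_n^0$ of the higher harmonics are defined by

$$(e^{-in\psi}Z^0_n)_{n\ge2}=M(0)^{-1}\big[-L'(0)A^2\mathbf 1_2+\tfrac12L''(0)A^3\mathbf 1_3\big],\qquad a_n^0=\kappa_nZ^0_n .\tag{19}$$

The errors are
$$e_1=\dot\alpha-\lambda(A)\alpha,\qquad e_n=Z_n-Z_n^0\quad(n\ge2),\qquad E(t)=\|e\|_t .$$
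We also write $b=a-\alpha\mathbf 1_1$. Assume that on an interval $(-\infty,t_1]$, with $t_1\le t_\delta$,

$$|\log(\alpha/\alpha_0)|\le\epsilon^{1/3},\qquad E\le\epsilon^{9/10}A_0^{3/2}.\tag{20}$$

Both bounds hold near $t=-\infty$, because $e=O(e^{2\gamma t})$. We shall improve both, so by continuity they hold up to $t_\delta$.

Under (20) we have ${\rm Re}\,\lambda(A)\ge\delta\gamma/2$ and

$$A\le C\gamma/\epsilon\le C\gamma^{1/2}\le C\epsilon,\qquad|\lambda(A)-\gamma|\le C\epsilon A,\qquad|a^0|_*+A|\partial_Aa^0|_*\le C\epsilon A^2 .\tag{21}$$

Call a time interval of length $1/\gamma$ a *window*. On each window $A$ is comparable to a constant, and these constants decrease geometrically into the past. A bound by a positive power of $A$ on each window therefore sums to the same bound on $(-\infty,t]$.

Since $|F_1|\le C(\epsilon A^2+|e_1|)$, we obtain

$$\|\,|b|_*\|_t\le C\epsilon^{1/2}A^{3/2}\le C\gamma^{1/2}A,\qquad\|\dot\alpha\|_t\le C\gamma^{1/2}A,\tag{22}$$

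$$\gamma^{-1/2}\big\|\,|b|_*+|e_1|/A\,\big\|_t+\int_{-\infty}^t\big(|b|_*+|e_1|/A\big)\le C\epsilon^{2/5}.\tag{23}$$

By (23) and the Cauchy–Schwarz inequality, $A$ is almost increasing. For $s\le t$,

$$c\gamma(t-s)-C\epsilon^{4/5}\le\log\frac{A(t)}{A(s)}\le C\gamma(t-s)+C\epsilon^{4/5}.\tag{24}$$

## 5 Entrainment by the growing mode

We approximate $z_n$ by $w^n$, where $w(-\infty,\omega)=0$ and

$$\dot w=i(\omega+\nu)w+\alpha-\bar\alpha w^2,\qquad\nu=2\sum_{k\ge1}{\rm Im}(b_k\bar w^k).\tag{25}$$

Since $\nu$ is real, $|w|<1$.

The function $w$ lags behind $w_*$ most strongly near the edges $\omega=\pm2A$ of the locked band. Fix a large constant $H$ and let
$$d_0(t)=H\gamma^{2/3}\max(A,\gamma)^{1/3}.$$
Then $d_0\ge c\epsilon^{2/3}A$, so the backward motion of the edges allowed by (24) is much smaller than $d_0$. Let $B_0(t)$ be the set of frequencies within $d_0$ of an edge. For $p\ge1$, let $B_p(t)$ be the set at distance between $d/2$ and $d$ from the edges, where $d=2^pd_0$.

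**Proposition 5.1.** *Under (20),*

$$\|w-w_*\|_{L^2(B_0)}\le C\min\{A^{1/2},\gamma d_0^{-1/2}\},\tag{26}$$

$$\|w-w_*\|_{L^2(B_p)}\le C\Big[\frac{\gamma A}{(A+d)d^{1/2}}+\frac{E}{(A+d)^{3/4}d^{1/4}}+\frac{A^2d^{1/2}}{A+d}\Big]\qquad(p\ge1).\tag{27}$$

*Proof.* By reflection we may take $\omega\ge0$. For fixed $\omega$, regard $\nu$ as a given function of time, with $|\nu|\le2|b|_*$. Then $\tilde w=e^{-i\psi}w$ obeys

$$\dot{\tilde w}=i(\omega+\xi)\tilde w+A(1-\tilde w^2),\qquad\xi=\nu-\dot\psi .\tag{28}$$

The flow of (28) consists of automorphisms of the disc, so it preserves hyperbolic distance and harmonic measure.

**1. Drifting oscillators.** Fix $t$ and $d\ge d_0(t)$, and let $B=\{d/4\le\omega-2A(t)\le2d\}$. For $s\le t$ put
$$D(s)=d+A(t)\min\{1,\gamma(t-s)\},\qquad\varpi=(\omega^2-4A(s)^2)^{1/2}.$$
By (24), on $B$ we have
$$\omega-2A(s)\asymp D,\qquad \omega\asymp A(t)+d,\qquad \varpi^2\asymp\omega D,\qquad \omega/D\le C\epsilon^{-2/3}.$$
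We shall use three integral bounds, whose right sides are evaluated at time $s$:

$$\int_{-\infty}^s\frac{\gamma A}{D^{k}}\le\frac{CA}{\omega D^{k-1}}\ \ (k>1),\qquad\int_{-\infty}^s\frac{|e_1|}D\le\frac{C\epsilon^{2/5}A}{(\omega D)^{1/2}},\qquad\int_{-\infty}^s\frac{A|\nu|}D\le\frac{CA^2}{(\omega D)^{1/2}} .\tag{29}$$

The first is a direct integration. The others follow from (20), (22) and Cauchy–Schwarz, since $\int D^{-2}\le C/(\gamma\omega D(s))$ on every window before $s$.

Write $e^{-i\psi}w_*=ir$, with $r=(\omega-\varpi)/2A$, and let $v=(\tilde w-ir)/(1+ir\tilde w)$. Equation (28) becomes

$$\dot v=i\varpi v+q+\Big(\frac{i\xi\omega}\varpi-\bar qv\Big)v,\qquad q=-\frac{A\xi}\varpi-\frac{i\omega\dot A}{\varpi^2}.\tag{30}$$

Using $\dot\alpha=\lambda\alpha+e_1$, split $q=q_\lambda+q_e+q_\nu$ into the parts containing $\lambda$, $e_1$ and $\nu$. They are bounded by $C\gamma A/D$, $C|e_1|/D$ and $CA|\nu|/D$. Let $v_\lambda,v_e,v_\nu$ be the solutions of $\dot v=i\varpi v+q$ with these three sources, and let $v^{\rm lin}$ be their sum.

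The last two bounds in (29) control $v_e$ and $v_\nu$. In $v_\lambda$ we integrate by parts once, using $|\partial_A(q_\lambda/\varpi)|\le C\gamma\omega^{1/2}D^{-5/2}$ and $|\dot A|\le C\gamma A+|e_1|$. With (29) this gives

$$|v_\lambda|\le C\gamma A\,\omega^{-1/2}D^{-3/2}.\tag{31}$$

Hence $|v^{\rm lin}|\le\vartheta(d/D)^{1/2}$, where $\vartheta=C(H^{-1}+\epsilon^{1/15})$ is small.

As long as $|v|\le\frac12(d/D)^{1/2}$, the bounds (21), (23) and (29) give
$$\int\sup_B\big(|\xi|\omega/\varpi+|qv|\big)\,ds\le C .$$
Gronwall's inequality then yields $|v|\le C\vartheta(d/D)^{1/2}$, so the condition on $v$ persists up to time $t$. Applied in $L^2(B)$, the same inequality gives $\|v(t)\|\le C\sup_{s\le t}\|v^{\rm lin}(s)\|$.

**2. Mean square of $v_e$.** The source $q_e$ is a sum of two terms $\tilde e(s)m(s,\omega)$, with $|\tilde e|\le|e_1|$ and $|\partial_\omega^jm|\le Cd^{-j}/D$. Define a new time $u$ by $\dot u=[(A(t)+d)/D]^{1/2}$. Then
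$$\partial_\omega\varpi\asymp\dot u,\qquad|\partial_\omega^{1+j}\varpi|\le Cd^{-j}\dot u .$$
Expand $\int\varphi|v_e|^2d\omega$, where $\varphi$ is a smooth cutoff supported in $B$ and equal to 1 on $B'=\{d/2\le\omega-2A(t)\le d\}$. Two integrations by parts in $\omega$ bound the kernel at times $s,s'$ by
$$\frac{Cd}{D(s)D(s')\,(1+d|u(s)-u(s')|)^2}.$$
Schur's test in the variable $u$ gives
$$\|v_e\|^2_{L^2(B')}\le C\int\frac{|e_1|^2}{D^2\dot u}\,ds\le CE^2d^{-3/2}(A(t)+d)^{-1/2}.$$
The $L^2$ Gronwall bound of step 1 holds equally on $B'$. At time $t$ we have $|w-w_*|\le2(1-r^2)|v|\le C(d/\omega)^{1/2}|v|$. The bounds on $v_\lambda$, $v_e$ and $v_\nu$ now give the three terms of (27) on the drifting side.

**3. Passage through the edge.** For the remaining frequencies, $\omega\le2A(t)+d_0(t)$, we claim that

$$|w-w_*|\le C\big[\gamma/\tilde d+E\,(A\tilde d)^{-3/4}\big],\qquad\tilde d=|\omega-2A|+d_0 .\tag{32}$$

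Suppose first that $\omega\ge H^2\gamma$, and put $\Delta=H\gamma^{2/3}\omega^{1/3}$. Let $s_\pm$ be the first times at which $2A=\omega\pm\Delta$. Then $s_-\le t$. By step 1, $\tilde w(s_-)$ is at bounded hyperbolic distance from $ir_-=ir(s_-)$, and $1-r_-\asymp(\Delta/\omega)^{1/2}$.

By (24), the interval from $s_-$ to $\min(t,s_+)$ has length at most $C\Delta/(\gamma\omega)$, and on it $|A-A(s_-)|\le C\Delta$. The vector field (28) has hyperbolic length at most $C(\omega/\Delta)^{1/2}(\Delta+|\xi|)$ at the point $ir_-$. By (23), its integral over this interval is bounded by a constant depending on $H$. So $\tilde w$ stays at bounded hyperbolic distance from $ir_-$. If $t\le s_+$, this gives $|w-w_*|\le C(\Delta/\omega)^{1/2}\le C\gamma/\tilde d$.

If instead $\omega<H^2\gamma$, let $s_+$ be the first time at which $A=H^2\gamma$. Until then (32) is trivial, because $\tilde d\le C\gamma$. Moreover the hyperbolic distance from $\tilde w$ to 0 is at most $2\int A\le C$.

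**4. Locked oscillators.** For $s\ge s_+$ put
$$D=2A-\omega,\qquad\varrho=(AD)^{1/2},\qquad\theta_*=\arcsin\frac\omega{2A},\qquad x=\frac\pi2-\theta_*\asymp(D/A)^{1/2}.$$
By (24), $D\ge\frac12H\gamma^{2/3}A^{1/3}$ and $x\ge0.9\,x(s_+)$. Also by (24), neither $D$ nor $\varrho$ changes by more than a factor 2 over an interval on which $\int\varrho\le H$.

In both cases of step 3, the arc $[\theta_*,\pi/2]$ has harmonic measure at least $c$ as seen from $\tilde w(s_+)$. Its endpoints move according to $\dot\theta=\omega+\xi-2A\sin\theta$. While $|\theta-\theta_*|\le3x/2$,
$$\frac d{ds}|\theta-\theta_*|\le-c\varrho\,|\theta-\theta_*|+C\,\frac{\gamma A+|e_1|+A|\nu|}\varrho .$$
Integrate this using the slow variation of $D$ and $\varrho$, and Cauchy–Schwarz for $e_1$ and $\nu$. The result is

$$|\theta-\theta_*|\le x(s_+)\exp\Big(-c\int_{s_+}^s\varrho\Big)+C\gamma/D+CE\varrho^{-3/2},\tag{33}$$

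with constants independent of $H$. The contribution $C\gamma^{1/2}A^2\varrho^{-3/2}$ of $\nu$ has been absorbed in $C\gamma/D$.

The last two terms of (33) are at most $C(H^{-3/2}+\epsilon^{1/15})x$, so the restriction $|\theta-\theta_*|\le3x/2$ persists. With $H$ now fixed, $x(s_+)\le C\gamma/D(s_+)$. By slow variation, the first term of (33) is then at most $C\gamma/D$.

The transported arc still has harmonic measure at least $c$ from $\tilde w$. Hence $\tilde w$ lies within a constant multiple of the arc's length from the arc. This proves (32).

**5. Conclusion.** Integrating (32) gives (27) on the locked side. It also gives the second bound in (26), because $EA^{-3/4}d_0^{1/4}\le C\gamma$. The first bound in (26) is needed only for $A\le\gamma$, and there it follows from $|w|\le CA/\gamma$ and $\|w_*\|_{L^2}=CA^{1/2}$. $\Box$

**Proposition 5.2.** *Under (20),*

$$\big\|\mathsf N^{-1/2}(z_n-w^n)_{n\ge1}\big\|_{L^2_\omega}\le CA^{3/2},\tag{34}$$

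$$\|z_m-w_*^m\|_{L^2_\omega}\le m\,\zeta(t)\quad\text{for a function }\zeta\text{ with }\int_{-\infty}^{t_1}\zeta^2dt\le C,\tag{35}$$

$$|b|_*\le C\gamma\log(2+A/\gamma)+C\epsilon^{1/2}A .\tag{36}$$

*Proof.* Summing (26) and (27) shows that $\|w-w_*\|_{L^2}$ is bounded by
$$\zeta=C\min\{A^{1/2},\gamma^{2/3}A^{-1/6}\}+C\epsilon^{11/15}A^{1/2}.$$
A sum over windows gives $\int\zeta^2\le C$. In particular $\|w\|_{L^2}\le CA^{1/2}$.

Let $P_n=w^n$ and $P_{-n}=\bar w^n$ for $n\ge0$. By (3) and (25), $y=z-P$ satisfies $\dot y=\mathsf N(i\omega y+T_ay+b+\check S)$, where
$$\check S_n=\sum_{m\ge1}b_{n+m}\bar y_m+\sum_{k\ge1}b_k(P_{n-k}-w^n\bar w^k-\delta_{nk}).$$
The last bracket equals $-|w|^{2k}$ when $n=k$. Otherwise its modulus is at most $k|w|^{|n-k|}(1-|w|^2)$. Therefore
$$|\mathsf N^{1/2}\check S|\le C|b|_*\big(|\mathsf N^{-1/2}y|+|w|\big).$$
Multiply the equation by $e^{-\eta\omega^2}$, whose Fourier transform has $L^1$ norm independent of $\eta$. Apply (16) on the whole line, with the first norm for $b$ and the second for $\check S$. Since $\int|b|_*\le CA$ is small, the term containing $y$ can be absorbed. Letting $\eta\to0$ gives (34), and (35) follows.

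By (8), (9) and $j_n(0)=\delta_{n1}$, we have $\int gw_*^n=\delta_{n1}L(0)\alpha+O(n^2A^2)$. Also $\kappa_1L(0)=1+O(\gamma)$. Estimate $\int g(z_n-w_*^n)$ by (26), (27) and (34), using $\|g\|_{L^2(B_p)}\le C\min(1,d^{1/2})$. This gives (36). $\Box$

## 6 Proof of Theorem 3.1

For $u=(u_n)_{n\ge2}$, let $\mathcal Ku$ be the value of $\mathcal PS[\kappa u]$ at $\sigma=0$, and let $(\Lambda u)_n=\Lambda_n(\partial_t/n)u_n$. A prime on a sequence denotes its components $n\ge2$.

**Proposition 6.1.** *For each $\vartheta>0$ there is $R$ such that, under (20) and for $\epsilon$ small,*

$$\|u\|_t+\|\mathcal Ku\|_t\le C\|\Lambda u-(\mathcal Ku)'\|_t+\vartheta\sum_{j\ge0}\|u\|_{t-j/\gamma}+C\int_{-\infty}^t|u|\,A^{1/2}\,1_{\{A_0\le R\gamma\}}\,ds .\tag{37}$$

*Proof.* See Appendix B. $\Box$

We construct an approximate solution of (4), estimate its defect, and use (37) to improve (20).

**1. The regular part.** Let $G_j(\sigma)=\int_0^\infty\hat g(\sigma+u)\,u^{j-1}du/(j-1)!$. Then $G_{j+1}'=-G_j$, $G_2(0)=-L'(0)$ and $G_3(0)=L''(0)/2$. Set
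$$Y^{\rm reg}=-A^2\alpha G_3\mathbf 1_1+\alpha^2G_2\mathbf 1_2+\alpha^3G_3\mathbf 1_3 .$$
The defect $\mathcal L(Y^{\rm lin}+Y^{\rm reg})-a\hat g$ equals
$$\mathsf N^{-1}\partial_tY^{\rm reg}-\big[\partial_\sigma Y^{\rm reg}+T_\alpha(\alpha G_1\mathbf 1_1+Y^{\rm reg})\big]-T_\alpha(Y^{\rm lin}-\alpha G_1\mathbf 1_1)-T_b(Y^{\rm lin}+Y^{\rm reg}).$$
The terms of degree 2 and 3 in the bracket cancel, leaving $O(A^4\langle\sigma\rangle^{-2})$. By (5) and (22),
$$\|Y^{\rm lin}-\alpha G_1\mathbf 1_1\|_{L^1_\sigma L^2_t}\le C\gamma^{1/2}A,\qquad|Y^{\rm lin}|\le CA\langle\sigma\rangle^{-2}.$$
So the defect has $L^1_\sigma L^2_t$ norm at most $C\gamma^{1/2}A^2\le C\epsilon A^{3/2}$.

**2. The singular part.** Set
$$Y^{\rm sing}=e^{-\gamma\sigma}W,\qquad W=\int_0^\infty e^{uT_\alpha}S[a^0](t,\sigma+u)\,du .$$
Its defect is
$$\mathcal LY^{\rm sing}-S[a^0]=(e^{-\gamma\sigma}-1)S[a^0]+e^{-\gamma\sigma}(\gamma W-T_bW+\mathsf N^{-1}\partial_tW).$$
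By (9) and (21), the first term, multiplied by $\mathsf N^{1/2}$, has $L^2_\sigma$ norm at most $C\epsilon\gamma A^{3/2}\ell^{1/2}$.

For the second term, write $W_n=e^{in\psi}\sum_ke^{-ik\psi}a_k^0\,y_{nk}(A\sigma)$. By (9), the columns $y_k$ satisfy
$$|y_k(u)|\le Ck^3\langle u\rangle^{-1/2},\qquad|\mathsf N^{-1}\partial_uy_k|\le Ck^5\langle u\rangle^{-3/2}\log(2+u).$$
The second term is therefore bounded by
$$C\epsilon A^2\,\big(\gamma+|b|_*+|\dot\alpha|/A\big)\,e^{-\gamma\sigma}(A\sigma)^{-1/2}\log(2+A\sigma).$$
The factor in parentheses has $L^2$ norm at most $C\gamma^{1/2}$ on a window. By (16), the response to the whole defect is at most $C\epsilon\ell A^{3/2}$.

**3. The exact source.** We have $S^{\rm ex}=S[a^0]+S[\kappa e']+S^{(1)}+S^{(2)}$, where
$$S^{(1)}_n=\sum_ma_{n+m}e^{-im\psi}\Big[\int_0^\infty Aj_m(Au)\,\hat g(\sigma-u)\,du-2\pi g(0)Aj_m(A\sigma)\Big],$$
$$S^{(2)}_n=\sum_ma_{n+m}\int g\,\overline{(z_m-w_*^m)}\,e^{i\omega\sigma}d\omega .$$
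Since $\int\hat g=2\pi g(0)$, (9) bounds the bracket by $Cm^2(A\langle\sigma\rangle^{-4}+A^2\langle A\sigma\rangle^{-3/2})$. Thus $[\mathcal PS^{(1)}]_t\le C\gamma^{1/2}A^2$.

In $S^{(2)}$ write $a'=a^0+\kappa e'$. By (16) and (35), the part containing $e'$ contributes at most $C\int|e|\zeta$. By (34), the part containing $a^0$ and $z_m-w^m$ contributes at most $C\epsilon A^{7/2}/\gamma\le C\epsilon A^{3/2}$.

There remains the part containing $a^0$ and $w^m-w_*^m$. Restrict it to a window $I$ and to $\omega\in B_p(t)$. By (24), the set $B_p(t)$ sweeps past any given frequency in a time at most $Cd/(\gamma A)$. So (17) applies with $2^k\asymp1+A/d$, and it bounds the response by
$$C\epsilon A^2\Big(\frac d{\gamma(A+d)}\Big)^{1/2}\log\Big(2+\frac Ad\Big)\,\big\|(w-w_*)1_{B_p}\big\|_{L^2(I\times\mathbb R)} .$$
Insert (26) and (27), and sum over $p$. The layer $B_0$ and the first term of (27) give $C\epsilon\ell^2A^{3/2}$. The second term gives $C\epsilon A\gamma^{-1/2}\|E\|_{L^2(I)}$. The third gives $C\epsilon A^{3/2}$.

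Now sum over windows, using Cauchy–Schwarz and $\int\epsilon A\,dt\le C$ for the term containing $E$. Together with steps 1 and 2, this shows that
$$Y=Y^{\rm lin}+Y^{\rm reg}+Y^{\rm sing}+\mathcal PS[\kappa e']+Q,$$

$$[Q]_t\le C\epsilon\ell^2A^{3/2}+C\int_{-\infty}^t|e|\zeta+C\Big(\int_{-\infty}^t\epsilon AE^2\Big)^{1/2}.\tag{38}$$

**4. Self-consistency.** Put $\sigma=0$, where $Y_n^{\rm sing}=g(0)\sum_ke^{i(n-k)\psi}\chi_{nk}(0)a^0_k$. The definitions (19) and (14) say exactly that, at $\sigma=0$,
$$Z_n^0=L(0)a_n^0+Y^{\rm reg}_n+Y_n^{\rm sing}\quad(n\ge2),\qquad Y_1^{\rm reg}+Y_1^{\rm sing}=-L'(0)\,(\lambda(A)-\gamma)\,\alpha .$$
Subtracting these identities and using (18), we find
$$\Lambda e'-(\mathcal Ke')'=Q'(\cdot,0)+\big([L(\partial_t/n)-L(0)]a^0_n\big)_{n\ge2},$$
$$e_1=-\frac{(\mathcal Ke')_1+Q_1(\cdot,0)}{L'(\gamma)}+O(\gamma\epsilon A^2).$$
By (21) and (22), the last term in each line has norm at most $C\epsilon A^{3/2}$.

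Put $\zeta_1=\zeta+A^{1/2}1_{\{A_0\le R\gamma\}}$. Proposition 6.1 and (38) give

$$E(t)\le C\epsilon\ell^2A^{3/2}+C\vartheta\sum_{j\ge0}E(t-j/\gamma)+C\int_{-\infty}^t|e|\zeta_1+C\Big(\int_{-\infty}^t\epsilon AE^2\Big)^{1/2}.\tag{39}$$

**5. Closing the bootstrap.** Let $X(t)=\sup_{s\le t}E/A_0^{3/2}$. Fix $\vartheta$ so that the sum in (39) contributes at most $\frac14XA_0^{3/2}$. This fixes $R$, and then $\int(\zeta_1^2+\epsilon A)\,dt\le C$.

Divide $(-\infty,t_1]$ into a bounded number of intervals $(s_i,s_{i+1}]$, on each of which this integral is small. Then (39) gives
$$X(s_{i+1})\le C\epsilon\ell^2+CX(s_i)+\tfrac12X(s_{i+1}),$$
starting from $X(-\infty)=0$. Hence $E\le C\epsilon\ell^2A_0^{3/2}$.

Next,
$$\Big|\frac d{dt}\log\frac\alpha{\alpha_0}\Big|\le C\epsilon A_0\Big|\log\frac\alpha{\alpha_0}\Big|+\frac{|e_1|}A .$$
Gronwall's inequality gives
$$|\log(\alpha/\alpha_0)|\le C\epsilon\ell^2(A_0/\gamma)^{1/2}\le C\epsilon^{1/2}\ell^2 .$$
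Both parts of (20) are improved, so all the estimates hold up to $t_\delta$.

The second bound in (15) now follows from (36). For the first, note that $\alpha_{\rm CD}-\alpha$ is a bounded multiple of $\int e^{-\gamma\sigma}(Y_1-Y_1^{\rm lin})\,d\sigma$. Here $Y^{\rm reg}$ contributes $O(A^3)$. Each of $Y^{\rm sing}$, $\mathcal PS[\kappa e']$ and $Q$ contributes at most $C\gamma^{-1/2}\epsilon\ell^2A^{3/2}\le C\epsilon^{1/2}\ell^2A$, by step 2, (16) and (38) respectively. $\Box$

## 7 Special cases and implications for scaling

At $s=0$, formula (11) reads
$$\chi_{nk}(0)=2\pi\sum_{p+m=k}m\int_0^\infty\big[J_{n-p}-(-1)^pJ_{n+p}\big]J_m\,\frac{dx}x .$$
We evaluate it with the identity [18]
$$\int_0^\infty J_pJ_m\,\frac{dx}x=\frac{2\sin[(p-m)\pi/2]}{\pi(p^2-m^2)},$$
whose value for $p=m$ is $1/2m$. This gives, at $s=0$,
$$\chi_{12}=\tfrac{16}3,\qquad\chi_{22}=\pi,\qquad\chi_{33}=2\pi,\qquad\chi_{14}=-\tfrac{32}{15},\qquad\chi_{43}=\tfrac{256}{105}.$$
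Since $(e^{uT})_{1n}=(-1)^{n-1}j_n$, the terms of $\chi_{1k}(0)$ cancel in pairs when $k$ is odd.

### 7.1 No second harmonic

Fix a coupling with $f_2=0$ that satisfies (H1), (H2) and ${\rm Re}\,q_2<0$ at threshold. Then $q_1=0$ and $\epsilon=\gamma^{1/2}$. With a suitable origin for $\tau=\gamma t$, Theorem 3.1 gives

$$\gamma^{-1/2}|\kappa_1Z_1|=\big[\,|{\rm Re}\,q_2|\,(1+e^{-2\tau})\big]^{-1/2}+O(\gamma^{1/4}\log^2\gamma),\tag{40}$$

uniformly on every half-line $\tau\le\tau_1$. The same holds for $|\alpha_{\rm CD}|$. Thus $\beta=1/2$, and at amplitudes $\gamma^\beta$ with $\beta>1/2$ the mode still grows exponentially to leading order. The bounds of [6] on the $p_j$ are unaffected, but the range $3/4\le\beta\le1$ inferred from them does not describe saturation.

### 7.2 Odd harmonics and Daido's order function

If $f$ has only odd harmonics, then $\mu_3=0$ by the cancellation just noted, so $q_2=L''(0)/2L'(0)$.

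For example, let $g$ be even and unimodal with $g''(0)<0$, and take $f=\sin\phi+h\sin3\phi$. The function $L$ is real only on the real axis, where it decreases from $L(0)=\pi g(0)$ (cf. [2]). Also $L'(0)<0$ and $L''(0)=-\pi g''(0)$. So (H1) holds at $K_c=2/(\pi g(0))$ when $h<1$. Condition (13) becomes $4|h|<1-h$, that is,
$$-\tfrac13<h<\tfrac15 .$$
Throughout this range (40) holds, and the level that it approaches is Kuramoto's value
$$|Z_1|^2\simeq\frac{16(K-K_c)}{\pi K_c^4|g''(0)|}.$$
Daido's order function corresponds to the mean field $-V/K$. By (15), its norm also levels off at order $(K-K_c)^{1/2}$, in agreement with [3, 4].

Hypothesis (H2) is a real restriction. For this coupling $M_{33}(0)=1-3h$ and $M_{33}(\infty)=1-h$. So (H2) fails for $1/3\le h<1$, although (H1) holds.

### 7.3 Correction to the Landau constant

When $f_2=0$, the cubic coefficient of the expansion is found by inserting $z_2=\alpha^2/(\gamma-i\omega)^2$ in (3). In our normalization its limit is $L''(0)/2L'(0)$, whatever the higher harmonics.

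If the only harmonics are $f_1$, $f_3$ and $f_4$, however, (14) gives
$$q_2=\frac{L''(0)}{2L'(0)}\Big[1+\frac{8192}{1575}\,\frac{g(0)^2\kappa_3\kappa_4}{M_{33}M_{44}-M_{34}M_{43}}\Big],$$
with $M$ evaluated at $s=0$. So the Landau constant differs from the cubic coefficient whenever $f_3f_4\ne0$.

### 7.4 A weak second harmonic

Take $g$ as in section 7.2 and $f=\sin\phi+h\sin2\phi$, with $h<0$ small. Then
$$q_1=\frac{16h}{3\pi(1-2h)}\,[1+O(\gamma)],\qquad q_2=\frac{L''(0)}{2L'(0)}<0 .$$
The solution of (2) saturates at
$$A_\infty=\frac{2\gamma}{|q_1|+\sqrt{q_1^2+4|q_2|\gamma}} .$$
By concavity of $\lambda$, we have $A_0(t_\delta)\ge(1-\delta)A_\infty$. So the true mode amplitude follows (2) to within any prescribed fraction of $A_\infty$, with relative error $O(\epsilon^{1/2}\ell^2)$.

This estimate is uniform as $\gamma\to0$ at fixed $h$. It gives $\beta=1$ for $\gamma\ll h^2$, $\beta=1/2$ for $\gamma\gg h^2$, and the crossover between them. A term of the form $|\alpha|\alpha$ was predicted in [11, 12].

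| Coupling, under (H1) and (H2) | $\beta$ in [6] | Daido's $\beta$, as listed in [6] | Theorem 3.1, supercritical case |
|---|---|---|---|
| $f_{2l}\ne0$ small | 1 | 1 | 1, with crossover |
| $f_{2l}=0\ne f_{3l}$ | $[3/4,1]$ | none listed | $1/2$ |
| odd harmonics only | $[3/4,1]$ | $1/2$ | $1/2$ |

## 8 Discussion

Near $A\sim\gamma$ the locking rate overtakes the growth rate. Beyond that amplitude the resonant oscillators follow the mode adiabatically, and their response to the higher harmonics settles to the matrix $\chi(0)$. If there is no second harmonic, the nonlinear terms at $A\sim\gamma$ are too weak to stop the growth. Saturation then occurs at a much larger amplitude, where an expansion in $A/\gamma$ is no longer a guide.

The theorem has three limitations. It concerns solutions on the unstable manifold up to any fixed slow time $\gamma t$, and does not give convergence as $t\to\infty$ at fixed $\gamma$. It does not cover a second harmonic of order one, for which the nonlinear terms matter before the motion becomes adiabatic. Finally, it says nothing about the dynamics when (H2) fails.

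## Appendix A. Proof of Proposition 4.1

**(a)** Since $T_a$ is skew-adjoint,
$$\partial_t|\mathsf N^{-1/2}Q|^2-\partial_\sigma|Q|^2=2\,{\rm Re}\langle Q,S\rangle .$$
For sinusoidal coupling this is the identity used in [8]. Integration over the quadrants $(-\infty,s)\times(\sigma,\infty)$ gives $[Q]_t^2\le C[Q]_t\|S\|$, for either norm of $S$ in (16).

The same computation applies to the system truncated at $n\le n_0$, whose characteristic speeds are $1,\dots,n_0$. Weak limits give existence, the bound (16) and the propagation property.

For uniqueness, mollify a homogeneous solution in $\sigma$ and insert the weight $\min(1,n_0/n)$ in the energy. The commutator of this weight with $T_a$ has entries at most $|n-m||a_{n-m}|/\max(n,m)$, and they vanish for $n,m\le n_0$. Its contribution therefore tends to zero as $n_0\to\infty$.

**(b)** Work on the whole line, where the equation decouples in $\omega$ and the homogeneous flow preserves $|\mathsf N^{-1/2}\cdot|$. Consider the source restricted to a union $I'$ of the parts. By the support hypothesis and Cauchy–Schwarz, the energy norm that it generates is at most
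$$C\Big\|\int_{I'}|\mathsf N^{1/2}\check S|\,dt\Big\|_{L^2_\omega}\le C(2^{-k}|I|)^{1/2}\|\mathsf N^{1/2}\check S\|_{L^2(I'\times\mathbb R)} .$$
By the energy identity, this also bounds the $L^2_t$ norm of its response at any $\sigma$ after $I'$ has ended.

For times inside $I$ we use the Rademacher–Menshov decomposition. The past of such a time consists of a piece of its own part and at most one dyadic block from each of $k$ generations. Each block is used only during the following block of the same length. Within one generation the responses therefore have disjoint time supports and add in squares. The pieces within single parts are estimated by (16) and also add in squares. Summing over the generations gives (17). $\Box$

## Appendix B. Proof of Proposition 6.1

Choose $1\ll R_1\ll R_2\ll R$ in this order, and then take $\epsilon$ small. Put $U=\Lambda u-(\mathcal Ku)'$. Split $u=u^-+u^+$ at the time $t_*$ when $A_0=R\gamma$.

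**1. Early times.** The second norm in (16) gives $\|\mathcal Ku^-\|_t\le C\int|u^-|A^{1/2}$. By (7), $\Lambda$ has a bounded causal inverse. Hence
$$\|u^-\|_t\le C\|U\|_t+C\int|u^-|A^{1/2}.$$

**2. Truncation.** Define $\tilde S$ and $\tilde{\mathcal K}$ by cutting off each $j_m$ smoothly between $R_1$ and $2R_1$. By (9) and (16), applied on each window,
$$\|(\mathcal K-\tilde{\mathcal K})u^+\|_t\le CR_1^{-1/2}\sum_{j\ge0}\|u\|_{t-j/\gamma}.$$

**3. Constant fields.** In a constant field $\alpha\mathbf 1_1$, the symbol of $u\mapsto\Lambda u-(\mathcal Ku)'$ is unitarily equivalent to
$$\Lambda_n(s/n)\delta_{nk}-g(0)\chi_{nk}(s/A)\kappa_k .$$
For $|s|\le A^{1/2}$ this is within $CA^{1/2}$ of $M(s/A)$. For $|s|\ge A^{1/2}$ it is within $CA^{1/2}$ of ${\rm diag}\,\Lambda_n(s/n)$, by Proposition 3.1. Truncation changes it by $O(R_1^{-1/2})$. By (H2) and (7), the truncated operator has a causal inverse with uniformly bounded norm.

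**4. Localization.** Take a smooth $\varphi$ supported in $[-1,1]$ with $\sum_i\varphi(\cdot-i)^2=1$, and let
$$\varphi_i(s)=\varphi\Big(R_2^{-1}\int_{t_*}^sA_0-i\Big).$$
Let $I_i$ be the part of $[t_*,t]$ on which the argument lies in $[-1,1]$, and put $I_i'=I_{i-1}\cup I_i$. Let $\alpha_i$ be a value of $\alpha$ on $I_i$. By (23) and (36), on $I_i'$,
$$|\alpha-\alpha_i|+|b|_*\le\vartheta'|\alpha_i|,$$
where $\vartheta'\to0$ as $R\to\infty$ and $\epsilon\to0$.

Let $Q=\mathcal P\tilde S[\kappa u^+]$. By Proposition 4.1(a), on $I_i$ this function vanishes for $\sigma>CR_1/|\alpha_i|$ and depends only on the values of $u^+$ on $I'_i$. Therefore
$$\sup_\sigma\|Q\|_{L^2(I_i)}\le C\|u^+\|_{L^2(I_i')},$$
and in particular $\|\tilde{\mathcal K}u^+\|_t\le C\|u^+\|_t$.

The function $\varphi_iQ$ solves the transport equation for the constant field $\alpha_i$, with source
$$\varphi_i\tilde S[\kappa u^+]+\dot\varphi_i\mathsf N^{-1}Q+\varphi_i(T_a-T_{\alpha_i})Q .$$
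In $L^1_\sigma L^2_t$, this differs from the constant-field source generated by $\varphi_iu^+$ by at most $C_{R_1}(\vartheta'+R_2^{-1})\|u^+\|_{L^2(I_i')}$.

The commutators $[\Lambda,\varphi_i]u^+$ have square sum at most $C\epsilon^2\|u^+\|_t^2$. This is because $\hat g$ has a first moment and $\sum_i|\varphi_i(s)-\varphi_i(s')|^2\le C\epsilon^2|s-s'|^2$.

Apply step 3 to each $\varphi_iu^+$, add the squares, and absorb the small errors. This gives
$$\|u^+\|_t\le C\|\Lambda u^+-(\tilde{\mathcal K}u^+)'\|_t,$$
with $C$ independent of $R_1$, $R_2$ and $R$. Finally,
$$\Lambda u^+-(\tilde{\mathcal K}u^+)'=U-\Lambda u^-+(\mathcal Ku^-)'+\big((\mathcal K-\tilde{\mathcal K})u^+\big)',$$
so steps 1 and 2 yield (37). $\Box$
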